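# LexDFS in Linear Time on All Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a deterministic algorithm that performs lexicographic depth-first search (LexDFS) on any undirected graph with $n$ vertices and $m$ edges in $O(n+m)$ time. It accepts an arbitrary tie-breaking order, so it can start at any vertex and can produce every LexDFS order. Linear time was previously known for chordal graphs, and for special orders of cocomparability graphs. It follows that LexDFS orders and LexDFS trees can be recognized in linear time on general graphs. These results answer questions of Beisegel, Köhler, Scheffler and Strehler. We also give linear-time algorithms for LexDFS on the complement of the input graph and for the related search LexDOWN.

## 1. Introduction

Graphs are finite, simple and undirected, and are given by adjacency lists. They need not be connected.

LexDFS was introduced by Corneil and Krueger [5]. Every vertex starts with an empty label. In step $t=1,\dots,n$, the search visits an unvisited vertex $v_t$ with lexicographically largest label, and prepends $t$ to the label of each unvisited neighbor of $v_t$. A proper prefix of a label counts as smaller than that label.

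Given an ordering $\rho$ of the vertices, the search LexDFS$^+(\rho)$ breaks every tie in favor of the vertex that comes last in $\rho$. In particular, it starts at the last vertex of $\rho$. An ordering $\sigma$ is a LexDFS order if and only if LexDFS$^+(\sigma^{\mathrm{rev}})=\sigma$, where $\sigma^{\mathrm{rev}}$ is the reverse of $\sigma$.

LexDFS is the basis of algorithms for minimum path cover [4] and maximum matching [11] on cocomparability graphs. Its breadth-first counterpart, LexBFS, has had a linear-time implementation since 1976 [13]. Whether LexDFS has one has remained open.

### Previous results

The best bounds we know of are as follows.

| Graphs | Time | Source |
|---|---|---|
| All | $O(\min\{n^2,\ n+m\log n\})$ | Krueger [10]; see also Milchior [12] |
| All | $O(n+m\log\log n)$ | Spinrad [15], unpublished, reported in [1] |
| Cocomparability, special orders only | $O(n+m)$ | Köhler and Mouatadid [9] |
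| Chordal, any tie-breaking order | $O(n+m)$ | Beisegel, Köhler, Scheffler and Strehler [1] |

The only superlinear step in the implementation of [12] is to sort each neighborhood by integer time stamps. Substituting the sorting algorithm of Han and Thorup [8] therefore gives expected time $O(n+m\sqrt{\log\log n})$ on a word RAM.

Beisegel et al. [1] ask whether LexDFS can be executed in linear time on general graphs. They also ask whether its orders and its search trees can be recognized in linear time. Polynomial-time recognition of the trees is due to [2].

### New results

**Theorem 1.** Given a graph $G$ and an ordering $\rho$ of its vertices, LexDFS$^+(\rho)$ can be computed deterministically in $O(n+m)$ time and space.

This is the main theorem of [1] with the hypothesis of chordality removed, and the time bound is optimal. The algorithm uses only arrays, linked lists, and increments and comparisons of integers of magnitude $O(n+m)$.

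The *last-in tree* of a search order of a connected graph is rooted at the first vertex. It joins every other vertex to its last preceding neighbor.

**Corollary 2.** One can decide in $O(n+m)$ time

1. whether a given vertex ordering is a LexDFS order of $G$;
2. for connected $G$, whether a given rooted spanning tree is the last-in tree of some LexDFS order.

The search LexDOWN [6, 12] is defined like LexDFS, except that step $t$ prepends $n-t$. Milchior [12] computes it in $O(n+m\log m)$ time.

**Theorem 3.** Given a graph $G$ with $n$ vertices and $m$ edges and any tie-breaking order, both the LexDFS order of the complement of $G$ and the LexDOWN order of $G$ can be computed in $O(n+m)$ time.

### Outline of the proof of Theorem 1

Whenever the search enters or returns to a vertex $v$, it needs the best unvisited neighbor of $v$. Sorting all neighbors once is too expensive, and so is scanning them at every return. We sort some of the neighbors and scan for the others.

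Assign each unvisited vertex to its unvisited neighbor of largest degree, called its *owner*. The proof has three parts.

1. When $v$ is visited, the vertices it owns can be sorted completely, in linear time overall (Section 3).
2. One scan, of amortized cost $O(\deg v)$, finds the best of the remaining neighbors and its position among the sorted ones (Section 4).
3. That neighbor is adjacent to an unvisited vertex of degree at least $\deg v$. Successive scans at $v$ yield such vertices in different branches of the search tree. Their degrees pay for the repeated scans (Section 6).

We use partition refinement [13, 7]. The idea of running it backwards in time to recover LexDFS comparisons appears in [1], where it is applied to a search tree that is already known. The three-way split in Section 4 resembles a step of multikey quicksort [3], and the charging in Section 6 is in the spirit of heavy-path decompositions [14].

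## 2. Preliminaries

### The order on unvisited vertices

Let $G=(V,E)$, and let $p(x)\in\{1,\dots,n\}$ be the position of $x$ in $\rho$. We call it the *priority* of $x$.

Suppose that $v_1,\dots,v_t$ have been visited. For now, this may be any sequence of distinct vertices. Put $U_t=V\setminus\{v_1,\dots,v_t\}$. Let $\succ_t$ be the linear order on $U_t$ that compares labels first and priorities second. A sequence is LexDFS$^+(\rho)$ exactly when each $v_{t+1}$ is the maximum of $(U_t,\succ_t)$.

An index $i$ *separates* $x$ and $y$ if $v_i$ is adjacent to exactly one of them. A label lists the indices of the visited neighbors in decreasing order. Hence, for distinct $x,y\in U_t$:

**(O1)** If some index $i\le t$ separates $x$ and $y$, take the largest such $i$. The vertex adjacent to $v_i$ is the larger one under $\succ_t$. If there is no such index, the vertex of higher priority is larger.

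Two consequences are immediate.

**(O2)** If $0\le s\le t$ and no index $i$ with $s<i\le t$ separates $x$ and $y$, then $\succ_s$ and $\succ_t$ agree on $x,y$.

**(O3)** The order $\succ_t$ arises from $\succ_{t-1}$ by deleting $v_t$ and moving its unvisited neighbors above all other vertices. The move is *stable*: it preserves the order among the moved vertices and among the unmoved vertices.

### A root and a degree order

In Sections 3–6 we add a vertex $r$ adjacent to all of $V$, and visit it first, as $v_0$. The index $0$ separates no pair, so (O1)–(O3) are unaffected. Put $U_{-1}=V\cup\{r\}$. Neighborhoods $N(v)$ and degrees $d(v)$ refer to the enlarged graph, and we write

$$D=\sum_{v\in V\cup\{r\}}d(v)=2(m+n).$$

Fix a strict linear order, *heavier than*, on $V\cup\{r\}$ such that $r$ is heaviest and

$$u\text{ heavier than }v\quad\Longrightarrow\quad d(u)\ge d(v).$$

Bucket sorting by degree finds such an order in $O(D)$ time. We also sort every adjacency list from heaviest to lightest. To do this in $O(D)$ time, scan the vertices in that order and append each one to new lists of its neighbors. Degrees and heaviness never change during the search.

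### Performing known moves in a batch

Let $L$ be a list of distinct vertices, and let $X_1,\dots,X_q$ be subsets of $L$. Define $\mathrm{Replay}(L;X_1,\dots,X_q)$ to be the list obtained by stably moving $X_1$ to the front, then $X_2$, and so on.

In this list, two vertices are ordered by the last set that contains exactly one of them, and the member of that set comes first. If there is no such set, they are ordered as in $L$.

**Lemma 4.** $\mathrm{Replay}(L;X_1,\dots,X_q)$ can be computed in time $O(1+|L|+q+\sum_i|X_i|)$. The same holds for stable moves to the back.

*Proof.* Start with an ordered partition whose only class contains all members of $L$. For $i=q,q-1,\dots,1$, replace each class $K$ that meets $X_i$ by $K\cap X_i$ followed by $K\setminus X_i$, and discard empty classes.

Keep the classes in a doubly linked list, keep each class as a doubly linked list, and give each vertex pointers to its class and its position. To process $X_i$, move each of its members into a new class immediately before its old class. The new class is created when the old one is first touched in this step. The step costs $O(1+|X_i|)$.

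Two vertices are put into different classes by the last set that contains exactly one of them. They are then in the required order, and further refinement preserves it. Finally, scan $L$, append each vertex to an output list for its class, and concatenate these lists in class order. This orders each class as in $L$.

For moves to the back, put $K\cap X_i$ after $K\setminus X_i$. ∎

## 3. Sorting the owned vertices

The results of this section hold for any visiting sequence $v_0=r,v_1,\dots,v_n$, revealed one vertex at a time.

For $t\ge-1$ and $x\in U_t\cap V$, let $\mathrm{own}_t(x)$ be the heaviest vertex of $N(x)\cap U_t$. It is undefined if that set is empty. Thus $r$ initially owns every vertex of $V$, and the owner of an unvisited vertex changes only when that owner is visited.

For $v=v_t$, put

$$A(v)=\{x\in U_t:\ \mathrm{own}_{t-1}(x)=v\}.$$

These are the vertices that $v$ owns just before it is visited. All of them are neighbors of $v$.

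Each vertex $w$ stores two lists.

- The list $\mathrm{arr}(w)$ holds the vertices that have acquired $w$ as their owner, in order of arrival.
- The list $\mathrm{log}(w)$ holds vertex sets with time stamps, in increasing order of stamp.

Initially $\mathrm{arr}(r)$ is $V$ in decreasing order of priority, and all other lists are empty. Each vertex of $V$ also stores its current owner, as a pointer into its sorted adjacency list.

Immediately after $v=v_t$ is marked visited, we run the following procedure.

```
Release(v)                                        // v = v_t
R1  Delete all visited vertices from arr(v) and from the sets in log(v).
    A := Replay(arr(v); the sets of log(v) in order)
R2  For each x in A, in order:
        advance the owner pointer of x to its next unvisited neighbor;
        if there is such a neighbor w, append x to arr(w).
R3  For each unvisited neighbor x of v that now has an owner w:
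        add x to the set with stamp t at the end of log(w),
        creating that set if necessary.
R4  Return A.
```

The log of $v$ records nothing about a vertex from before its arrival. The next lemma shows that this missing history is never needed.

**Lemma 5.** Release$(v_t)$ returns $A(v_t)$ in decreasing $\succ_t$-order, and leaves $\mathrm{own}_t(x)$ as the stored owner of every $x\in U_t$. All calls together take $O(D)$ time.

*Proof.* We use induction on $t$. The assertions for $t=0$ follow from the initialization. Let $t\ge1$ and $v=v_t$.

A vertex is appended to $\mathrm{arr}(v)$ exactly when $v$ becomes its owner. It keeps this owner until one of the two is visited. So after the deletions in R1, the list $\mathrm{arr}(v)$ contains exactly the members of $A(v)$, each once. These are precisely the unvisited vertices whose owner changes at time $t$, so R2 updates the owners correctly.

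For $x\in A(v)$, let $a(x)\in\{0,\dots,t-1\}$ be the time at which $x$ was appended to $\mathrm{arr}(v)$. Then

$$\mathrm{own}_{a(x)-1}(x)=v_{a(x)},\qquad\text{and}\qquad \mathrm{own}_i(x)=v\iff a(x)\le i\le t-1 .$$

For $0\le i<t$, let $X_i$ be the set with stamp $i$ in $\mathrm{log}(v)$ after the deletions, or the empty set if there is none. By R3,

$$X_i=\{x\in A(v):\ a(x)\le i\ \text{ and }\ x\in N(v_i)\}.\tag{1}$$

Take distinct $x,y\in A(v)$, named so that $a:=a(x)\ge a(y)$.

*Claim. If $a(x)>a(y)$, then the index $a$ separates $x$ and $y$.*

Both $v_a$ and $v$ lie in $U_{a-1}$ and are adjacent to $x$. Since $\mathrm{own}_{a-1}(x)=v_a$, the vertex $v_a$ is heavier than $v$. On the other hand, $a(y)\le a-1$ gives $\mathrm{own}_{a-1}(y)=v$. Thus $y$ has no neighbor in $U_{a-1}$ heavier than $v$, and so $y$ is not adjacent to $v_a$. This proves the claim.

The index $t$ does not separate $x$ and $y$, because both are adjacent to $v$. There are two cases.

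*Case 1: some index in $\{a,\dots,t-1\}$ separates $x$ and $y$.* Let $i$ be the largest one. By (1), for $a\le j<t$, each of $x,y$ belongs to $X_j$ exactly when it is adjacent to $v_j$. So $X_i$ is the last set containing exactly one of them, and Replay puts the neighbor of $v_i$ first. By (O1), that vertex is the larger under $\succ_t$.

*Case 2: no index in $\{a,\dots,t-1\}$ separates them.* By the claim, $a(x)=a(y)=a$. By (1), no $X_j$ contains exactly one of them, so Replay keeps their order in $\mathrm{arr}(v)$. Both were appended during Release$(v_a)$. By induction, this happened in decreasing $\succ_a$-order. By (O2), that is also their decreasing $\succ_t$-order.

Hence the returned list is sorted.

For the running time, each owner pointer moves only forward through one adjacency list, at total cost $O(D)$. Apart from these pointer moves, R2 and R3 take $O(d(v))$ time and create $O(d(v))$ list entries. Each entry of $\mathrm{arr}(w)$ or $\mathrm{log}(w)$ is processed by R1 only once, when $w$ is visited. By Lemma 4, all executions of R1 together cost $O(D)$. ∎

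## 4. Selecting with compressed labels

Instead of its label, each unvisited vertex $x$ stores a *key*. This is a stack of integers, read from top to bottom, with the following invariant:

> The bottom entry is $p(x)$, and all other entries are greater than $n$.

Initially the key consists of $p(x)$ alone. The entry $p(x)$ occurs in no other key. Hence no key is a prefix of another, and lexicographic comparison of keys is a linear order on the unvisited vertices. We call it the *key order*.

A *fresh* integer is obtained by incrementing a global counter that starts at $n$. It exceeds every entry used before.

The next procedure takes a nonempty set $S$ of unvisited vertices and a subset $B\subseteq S$. It moves $S$ stably to the top of the key order, and it locates the maximum of $B$ within $S$. The common prefixes that it reads are discarded, which pays for reading them.

```
Promote(S, B)
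P1  If B is empty:
        take a fresh integer, push it on the key of every x in S, and return.
P2  C := S;  k := 0
P3  While |C| >= 2:
        k    := k + 1
        z    := max { top(x) : x in C ∩ B }
        Lo_k := { x in C : top(x) < z }
        Hi_k := { x in C : top(x) > z }
        C    := { x in C : top(x) = z }
        if |C| >= 2, pop the top entry from the key of every x in C
P4  Let b be the only member of C.
P5  For each nonempty block P of Lo_1, ..., Lo_k, {b}, Hi_k, ..., Hi_1,
    in this order:
        take a fresh integer and push it on the key of every x in P.
P6  Return b and H := Hi_1 ∪ ... ∪ Hi_k.
```

**Lemma 6.** Promote preserves the key invariant and has the following properties.

1. It moves $S$ stably above all other unvisited vertices in the key order.
2. If $B\ne\emptyset$, then $b$ is the maximum of $B$ in the key order, and $H$ is the set of vertices of $S$ larger than $b$.
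3. Starting from the initial keys, any sequence of calls with first arguments $S_1,S_2,\dots$ takes $O(\sum_j|S_j|)$ time in total.

*Proof.* If $B=\emptyset$, the invariant and assertion 1 are clear. Suppose $B\ne\emptyset$. Call the key order before the call the *old order*, and let $b^*$ be the maximum of $B$ in it.

We show that at each test of the loop condition,

- $b^*\in C$,
- the same string of entries has been popped, during this call, from every member of $C$, and
- no bottom entry has been popped.

This holds initially. Suppose it holds at the start of an iteration. Then the current keys on $C$ compare as in the old order, so $z=\mathrm{top}(b^*)$ and $b^*$ stays in $C$. If a pop occurs, it removes the same entry $z$ from all members of the new $C$. That entry occurs in at least two keys, so it is not a bottom entry. The three statements are therefore maintained.

Every iteration except the last shortens the key of $b^*$. So the loop terminates, with $C=\{b^*\}$.

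In iteration $j$, all members of $\mathrm{Lo}_j$ are smaller in the old order than all members of the new $C$, and all members of $\mathrm{Hi}_j$ are larger. The blocks in P5 thus partition $S$, and in the old order

$$\mathrm{Lo}_1<\dots<\mathrm{Lo}_k<\{b^*\}<\mathrm{Hi}_k<\dots<\mathrm{Hi}_1 .$$

This proves assertion 2 for the old order.

The fresh integers in P5 increase from block to block, so the order between different blocks is preserved. Members of one block have lost the same prefix and gained the same top entry, so the order within a block is preserved too. Keys outside $S$ are unchanged, and their top entries are smaller than the fresh integers. This proves assertion 1. In particular, the old and new orders agree on $S$, so assertion 2 holds for both.

For assertion 3, membership in $B$ is tested with marks that are set and cleared during the call. The first iteration and all work outside the loop cost $O(|S|)$. Each later iteration costs $O(|C|)$, and the preceding iteration popped exactly $|C|$ entries. A call therefore costs $O(|S|)$ plus a constant times its number of pops.

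Each call pushes exactly $|S|$ entries, and only pushed entries are ever popped. So the total number of pops is at most $\sum_j|S_j|$. ∎

## 5. The algorithm

After the initialization described above, we call Visit$(r)$ and output $v_1,\dots,v_n$. The variables $A,S,B,b,H,Q$ are local to each call.

```
Visit(v)
V1  Give v the next number t (r gets 0), so that v = v_t. Mark v visited.
V2  A := Release(v)
V3  While v has an unvisited neighbor:
V4      S := the set of unvisited neighbors of v
V5      Delete the visited vertices from the list A;  B := S \ A
V6      If B is empty:
            Promote(S, B);  Q := A
        else:
            (b, H) := Promote(S, B)
            Q := the members of H in the order of A, followed by b
V7      For each x in Q, in order:
            if x is still unvisited, call Visit(x).
```

An iteration of the loop V3 is called a *round of $v$*. In V6 we have $H\subseteq A$, because $b$ is the maximum of $B$. So $Q$ is well defined.

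In each round, $Q$ is a nonempty list of neighbors of $v$ that are unvisited at the start of the round. Every round therefore visits at least one new vertex. A call Visit$(v)$ makes recursive calls only on unvisited neighbors of $v$, and it returns only when none remain.

Thus the algorithm terminates and is a depth-first search of the enlarged graph. Let $T$ be its recursion tree, and let $T_c$ be the subtree rooted at $c$. We will use the standard fact that every edge of an undirected graph joins an ancestor and a descendant in a depth-first search tree [16].

**Lemma 7.** Let $v=v_s$. Consider a moment after V1 at which Visit$(v)$ is running and is not inside a recursive call. Let $v_t$ be the last vertex visited so far. Then $\succ_t$ is the restriction of $\succ_s$ to $U_t$. In this order, the unvisited neighbors of $v$ lie above all other vertices.

*Proof.* The calls for $v_{s+1},\dots,v_t$ have returned, so none of these vertices has a neighbor in $U_t$. The first assertion follows from (O2). The second follows from (O1), since $s$ is the largest index that separates an unvisited neighbor of $v$ from an unvisited non-neighbor. ∎

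**Lemma 8.** After every call of Promote, the key order is $\succ_t$, where $v_t$ is the last vertex visited so far.

*Proof.* The two orders are affected only by events of the following two kinds.

(a) A vertex $v_t$ is visited and, if it has an unvisited neighbor, Promote is called in its first round. No other vertex is visited in between.

(b) Promote is called in a later round of some vertex.

We show by induction that the orders agree after each event. The first event is the visit of $r$ together with Promote$(V,\emptyset)$. After it, both orders are the priority order.

In any later event of kind (a), both orders lose $v_t$, and in both the set $N(v_t)\cap U_t$ moves stably to the top. This follows from (O3) and Lemma 6, and it holds trivially if the set is empty.

In an event of kind (b), the order $\succ_t$ does not change. By Lemma 7 and induction, $S$ is already at the top of the key order. By Lemma 6, the key order does not change either. ∎

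**Proposition 9.** The algorithm outputs LexDFS$^+(\rho)$.

*Proof.* Consider a round of $v=v_s$, and let $U$ be the set of unvisited vertices at its start. List $U$ in decreasing $\succ_s$-order. We first show that $Q$ is a prefix of this list.

By Lemma 7, the members of $S$ form a prefix. By Lemma 5, $A$ is in decreasing $\succ_s$-order. If $B=\emptyset$, then $Q=A$ lists all of $S$ in this order.

Suppose $B\neq\emptyset$. By Lemmas 7 and 8, the key order after the call of Promote is $\succ_s$ restricted to $U$. By Lemma 6, $H$ consists of exactly the vertices of $S$ above $b$. So $Q$ is the prefix that ends at $b$.

Now suppose V7 calls Visit$(x)$ at a moment when $v_t$ is the last visited vertex. All predecessors of $x$ in $Q$ have been visited, so $x$ is the maximum of $U_t\subseteq U$ under $\succ_s$. By Lemma 7, it is also the maximum under $\succ_t$.

Every vertex of $V$ is visited by such a call, so every choice is the one prescribed by LexDFS$^+(\rho)$. ∎

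## 6. Running time

Let $R(v)$ be the number of rounds of $v$. Let $h(v)$ be the number of children $c$ of $v$ such that $T_c$ contains a vertex heavier than $v$.

**Lemma 10.** For every vertex $v$, we have $R(v)\le h(v)+1$.

*Proof.* Let $v=v_s$. After a round with $B=\emptyset$, all neighbors of $v$ are visited. So there is at most one such round.

Consider a round with $B\ne\emptyset$, and let $b$ be the vertex returned by Promote. It is unvisited at the start of the round and visited at the end. Hence $b\in T_c$ for some child $c$ of $v$ that is called during this round.

The vertex $b$ is adjacent to $v$ and lies in $U_s\setminus A(v)$. Therefore $w=\mathrm{own}_{s-1}(b)$ exists and differs from $v$. It follows that $w$ is heavier than $v$ and that $w\in U_s$.

Since $w$ is adjacent to $b$, it is an ancestor or a descendant of $b$ in $T$. The only ancestors of $b$ outside $T_c$ are $v$ and the ancestors of $v$, and none of these lies in $U_s$. Thus $w\in T_c$, and $c$ is counted by $h(v)$.

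Different rounds call different children. So at most $h(v)$ rounds have $B\ne\emptyset$. ∎

**Lemma 11.** $\displaystyle\sum_v \max\{h(v)-1,\,0\}\cdot d(v)\le D.$

*Proof.* Let $\mu(c)$ be the heaviest vertex of $T_c$. Call a child $c$ of $v$ *secondary* if $\mu(c)\ne\mu(v)$. The subtrees of the children of $v$ are disjoint, so at most one child of $v$ is not secondary.

The map $\mu$ is injective on secondary vertices. Indeed, suppose that $c\neq c'$ and $\mu(c)=\mu(c')$. Their subtrees intersect, so one of the two, say $c'$, is a proper ancestor of the other. The parent $v$ of $c$ then satisfies $T_c\subseteq T_v\subseteq T_{c'}$. This forces $\mu(v)=\mu(c)$, so $c$ is not secondary.

At least $\max\{h(v)-1,0\}$ of the children counted by $h(v)$ are secondary. For each such child $c$, the vertex $\mu(c)$ is heavier than $v$, and so $d(v)\le d(\mu(c))$. Consequently

$$\sum_v\max\{h(v)-1,0\}\,d(v)\ \le\sum_{c\text{ secondary}}d(\mu(c))\ \le\ \sum_w d(w)=D.\qquad∎$$

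**Proof of Theorem 1.** Correctness is Proposition 9. By Lemmas 10 and 11,

$$\sum_v R(v)\,d(v)\ \le\ \sum_v\bigl(2+\max\{h(v)-1,0\}\bigr)\,d(v)\ \le\ 3D.\tag{2}$$

We now account for all the work.

- Initialization takes $O(D)$ time.
- All calls of Release take $O(D)$ time, by Lemma 5.
- A round of $v$ takes $O(d(v))$ time, apart from Promote and the recursive calls. It scans $N(v)$, $A$ and $Q$ a constant number of times. The set $B$ and the list $Q$ are formed using temporary marks, which are cleared before V7. By (2), the total is $O(D)$.
- The final test of V3 takes $O(d(v))$ time for each $v$, which is $O(D)$ in total.
- A round of $v$ calls Promote once, with $|S|\le d(v)$. By (2) and Lemma 6, these calls take $O(D)$ time in total.

The running time, and hence the space, is $O(D)=O(n+m)$. Every fresh integer is pushed at least once, so the counter never exceeds $n+3D$. ∎

## 7. Recognizing orders and trees

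**Proof of Corollary 2.** For part 1, compute LexDFS$^+(\sigma^{\mathrm{rev}})$ and compare it with the given ordering $\sigma$.

Part 2 follows from part 1 and the linear-time equivalence of the two recognition problems proved in [1]. We also give a direct proof.

Let $F$ be the given rooted tree, let $F_c$ denote its subtree at $c$, and let $\pi$ be any preorder of $F$. Compute $\tau=\text{LexDFS}^+(\pi^{\mathrm{rev}})$, and accept exactly when the last-in tree of $\tau$ is $F$. This takes linear time, and acceptance is clearly correct.

Conversely, suppose $F$ is the last-in tree of a LexDFS order $\sigma$. Then $F$ is a depth-first search tree, so every edge of $G$ joins an ancestor and a descendant in $F$. The order $\tau$ starts at the root. We show by induction that $\tau$ visits every other vertex after its parent in $F$.

Let $x$ be the next vertex chosen by $\tau$. Let $c$ be the first unvisited vertex on the path in $F$ from the root to $x$. By induction, no vertex of $F_c$ has been visited, and the proper ancestors of $c$ have been visited in order from the root downwards. The visited neighbors of any vertex of $F_c$ are therefore exactly its neighbors among these ancestors.

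The same was true, with the ancestors in the same relative order, when $\sigma$ chose $c$. So the labels of $c$ and $x$ compare now as they did then, and the label of $c$ is at least that of $x$. Since $c$ has the highest priority in $F_c$, we get $x=c$. This completes the induction.

It follows that the neighbors preceding a vertex in $\tau$ are all ancestors of it in $F$, and the last of them is its parent. Thus the last-in tree of $\tau$ is $F$. ∎

## 8. Complements and LexDOWN

In the two searches of Theorem 3, a visit moves neighbors towards the back of the order. This makes Lemma 4 sufficient on its own. In this section there is no extra root, and neighbors and degrees are taken in $G$.

**Proof of Theorem 3.**

*LexDFS on the complement.* List the unvisited vertices from best to worst. By (O3) applied to the complement, visiting $v$ deletes $v$ and stably moves its unvisited $G$-neighbors to the back.

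We work in phases. A phase starts with the correctly sorted list $L$ of all unvisited vertices, none of them marked. Scan $L$ once from front to back. On reaching an unmarked vertex, visit it, record the set of its unvisited neighbors, and mark those neighbors.

Throughout the phase, the unmarked unvisited vertices are better than the marked ones and keep their order from $L$. So every choice is correct.

Let $u_1,\dots,u_q$ be the vertices visited in the phase, where $q\ge1$, and let $X_1,\dots,X_q$ be the recorded sets. Delete the visited vertices from $L$ and from these sets. Apply Lemma 4 with moves to the back, and clear the marks. Deleting vertices commutes with stable moves, so this gives the sorted list for the next phase.

Every vertex of the original list $L$ was visited or marked. Hence $|L|\le\sum_j(1+\deg u_j)$, and the phase costs $O(\sum_j(1+\deg u_j))$. Summing over the phases gives $O(n+m)$.

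*LexDOWN.* First sort all adjacency lists by decreasing priority, in linear time. Call an unvisited vertex *active* if its label is nonempty. Active vertices are better than inactive ones.

Suppose a vertex is visited. Let $X$ be the set of its unvisited neighbors, and let $Y\subseteq X$ consist of those that were inactive. The new label entry is smaller than all earlier entries. So the sorted list of active vertices changes as follows: the visited vertex is deleted, $Y$ is appended in decreasing priority, and then $X$ is moved stably to the back.

A phase starts with the sorted list $L$ of active vertices. If there are none, let $L$ consist of the unvisited vertex of highest priority. A single pointer moving through $\rho^{\mathrm{rev}}$ finds these vertices in $O(n)$ total time.

Scan and mark as before. For the $j$-th visit, record the set $X_j$ and the list $Y_j$ in decreasing priority. An unmarked active vertex has a larger first label entry than any vertex marked in this phase. The unmarked active vertices also keep their order from $L$. So every choice is again correct.

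At the end of the phase, concatenate $L,Y_1,\dots,Y_q$, and delete the visited vertices from this list and from the recorded sets. Apply Lemma 4 with moves to the back, for the sequence

$$Y_1,\ X_1,\ Y_2,\ X_2,\ \dots,\ Y_q,\ X_q .$$

No set before $Y_j$ in this sequence meets $Y_j$. So the move of $Y_j$ places it, in decreasing priority, behind all vertices that became active earlier. By induction on $j$, after the move of $X_j$ the vertices of $L,Y_1,\dots,Y_j$ are in the correct relative order. The final list is therefore the sorted list of active vertices for the next phase.

As before, the phase costs $O(\sum_j(1+\deg u_j))$, and the total is $O(n+m)$. ∎

## 9. Concluding remark

Lemma 10 uses the absence of cross edges in a depth-first search of an undirected graph. The argument therefore does not give a linear bound for the analogue of LexDFS on directed graphs, and we leave that case open.

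## References

1. J. Beisegel, E. Köhler, R. Scheffler, M. Strehler. Linear time LexDFS on chordal graphs. *ESA 2020*, LIPIcs 173, 13:1–13:13. arXiv:2005.03523.
2. J. Beisegel, C. Denkert, E. Köhler, M. Krnc, N. Pivač, R. Scheffler, M. Strehler. Recognizing graph search trees. *Electron. Notes Theor. Comput. Sci.* 346 (2019), 99–110.
3. J. L. Bentley, R. Sedgewick. Fast algorithms for sorting and searching strings. *SODA 1997*, 360–369.
4. D. G. Corneil, B. Dalton, M. Habib. LDFS-based certifying algorithm for the minimum path cover problem on cocomparability graphs. *SIAM J. Comput.* 42 (2013), 792–807.
5. D. G. Corneil, R. M. Krueger. A unified view of graph searching. *SIAM J. Discrete Math.* 22 (2008), 1259–1276.
6. J. Dusart. *Graph Searches with Applications to Cocomparability Graphs.* PhD thesis, Université Paris Diderot, 2014.
7. M. Habib, R. McConnell, C. Paul, L. Viennot. Lex-BFS and partition refinement, with applications to transitive orientation, interval graph recognition and consecutive ones testing. *Theoret. Comput. Sci.* 234 (2000), 59–84.
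8. Y. Han, M. Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. *FOCS 2002*, 135–144.
9. E. Köhler, L. Mouatadid. Linear time LexDFS on cocomparability graphs. *SWAT 2014*, LNCS 8503, 319–330. arXiv:1404.5996.
10. R. M. Krueger. *Graph Searching.* PhD thesis, University of Toronto, 2005.
11. G. B. Mertzios, A. Nichterlein, R. Niedermeier. A linear-time algorithm for maximum-cardinality matching on cocomparability graphs. *SIAM J. Discrete Math.* 32 (2018), 2820–2835.
12. A. Milchior. (Quasi-)linear time algorithm to compute LexDFS, LexUP and LexDown orderings. arXiv:1701.00305, 2017.
13. D. J. Rose, R. E. Tarjan, G. S. Lueker. Algorithmic aspects of vertex elimination on graphs. *SIAM J. Comput.* 5 (1976), 266–283.
14. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *J. Comput. System Sci.* 26 (1983), 362–391.
15. J. P. Spinrad. Efficient implementation of lexicographic depth first search. Unpublished manuscript, cited in [1].
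16. R. E. Tarjan. Depth-first search and linear graph algorithms. *SIAM J. Comput.* 1 (1972), 146–160.
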